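\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Finding Configurations without Bohr Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $s$-configuration consists of $s$ integers and the midpoints of all
pairs of them. We give a short proof that every subset of $[N]$ of density
at least $100(\log N)^{-1/(6s(s+1))}$ contains a nontrivial
$s$-configuration. This recovers a theorem of Shao, with the same constant
and exponent and without its factor of $\log\log N$. The proof uses only
Parseval's identity, the Cauchy--Schwarz inequality and Dirichlet's
approximation theorem. We smooth a minimal counterexample along a sequence
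of arithmetic progressions, and show that the resulting changes in the
number of configurations are bounded by a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

Write $[N]=\{1,\dots,N\}$. Our starting point is the following theorem
from \cite{roth}.

\begin{nonumtheorem}[Roth]
A subset of $[N]$ with no three distinct elements in arithmetic progression
has density $O(1/\log\log N)$.
\end{nonumtheorem}

Heath-Brown \cite{heath-brown} and Szemer\'edi \cite{szemeredi} lowered the
bound to $O((\log N)^{-c})$ for some $c>0$, working, as Roth did, with
subprogressions of $[N]$. Bourgain \cite{bourgain} obtained a better
exponent by working with Bohr sets instead. Bounds of the shape
$\exp(-(\log N)^c)$ are now known, by the work of Kelley and Meka
\cite{kelley-meka}.

A three-term progression is a pair of points with their midpoint, and one
can ask for more points. For an integer $s\geq 2$, an
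\emph{$s$-configuration} is a family of integers
\[
n_i+n_j+a\qquad(1\leq i\leq j\leq s),
\]
with $n_1,\dots,n_s,a\in\Z$. It is \emph{nontrivial} if the $n_i$ are
distinct. We call it \emph{proper} if, moreover, all $s(s+1)/2$ members of
the family are distinct. Dousse \cite{dousse} showed that density
$(\log\log N)^{-c(s)}$ forces a nontrivial $s$-configuration, and Shao
\cite{shao} removed a logarithm.

\begin{theorem}[Shao]\label{thm:shao}
Let $s\geq 2$ and $N\geq 3$. Every subset of $[N]$ of density at least
\[
100\left(\frac{\log\log N}{\log N}\right)^{1/(6s(s+1))}
\]
contains a nontrivial $s$-configuration.
\end{theorem}

Shao's proof is a density increment argument on regular Bohr sets. It rests
on a local Gowers $U^2$-norm, with an inverse theorem and a counting lemma
for that norm. Henriot \cite{henriot} extended the argument to all
translation-invariant systems of complexity one. Much stronger bounds have
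since been found. Building on \cite{kelley-meka} and on the graph counting
lemma of Filmus, Hatami, Hosseini and Kelman \cite{fhhk}, Beker \cite{beker}
proved that density $\delta$ suffices once
$\log N\gg s^{68}\log(2/\delta)^{16}$, and Zhi \cite{zhi} refined the
dependence on $s$. These proofs also use Bohr sets, together with
considerably more machinery. (For fixed $s$ one may also appeal to the
bounds for long progressions announced in \cite{openai}, since a
progression of length $2s-1$ contains a nontrivial $s$-configuration.)

The purpose of this paper is to give a simple proof of Theorem
\ref{thm:shao}. It comes out in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $s\geq 2$ and $N\geq 2$. Every subset of $[N]$ of density at least
\[
100(\log N)^{-1/(6s(s+1))}
\]
contains a proper $s$-configuration.
\end{theorem}

This implies Theorem \ref{thm:shao}: we have $\log\log N\geq 1$ when
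$N\geq 16$, and for $3\leq N\leq 15$ the threshold in Theorem
\ref{thm:shao} exceeds $1$. Throughout the paper we write
\[
m=\frac{s(s+1)}{2},\qquad \epsilon=\frac{1}{12m}=\frac{1}{6s(s+1)}.
\]

Here is the idea. Let $A\subset[N]$ be a counterexample with $N$ minimal,
and let $f$ be its indicator function, scaled to have mean $1$ on $[N]$. By
minimality, the mean of $f$ on any progression of length $N^{1/D}$ is at
most $D^{\epsilon}$. Averaging $f$ along a well-chosen progression of that
length gives a \emph{model} for $f$: a function bounded by $D^\epsilon$
whose Fourier transform is within about $D^{-1/2}$ of that of $f$. If $D$
is a suitable constant depending on $s$, the model is so close to $1$ that
we can find many configurations in it greedily. If $D=\sqrt{\log N}$, the
model is so close to $f$ that it has almost none. No single value of $D$
does both jobs, so we pass from one to the other through a geometric
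sequence of values, comparing each model with the next one and not with
$f$. One step changes the configuration count by about
\[
(D^{\epsilon})^m\cdot D^{-1/2}=D^{-5/12}.
\]
The density of $A$ does not appear here, and the sum over all the steps is
too small to use up the configurations found at the start.

The individual ingredients are known. The use of Dirichlet's theorem and an
$L^2$ estimate to handle many Fourier coefficients at once (Proposition
\ref{prop:model}) is the idea of Heath-Brown \cite{heath-brown} and
Szemer\'edi \cite{szemeredi}, and theirs is the closest earlier argument.
Replacing a set by a bounded convolution with almost the same Fourier
transform is the transference method of Green \cite{green}. Croot and
Sisask \cite{croot-sisask} smooth along a short progression supplied by
Dirichlet's theorem in their proof of Roth's theorem. Lemma \ref{lem:gvn}
is the standard counting lemma in complexity one; compare
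\cite{dousse,linear}. What we add is the comparison along a chain of models
of increasing height. As Shao observes in \cite{shao}, the version of the
Heath-Brown--Szemer\'edi method due to Green and Tao \cite{green-tao}
reaches only density $\exp(-c(s)\sqrt{\log\log N})$ in this problem. The
chain is what allows us to reach a power of $\log N$ using progressions
alone.

Section \ref{sec:count} contains two estimates for the configuration count.
In Section \ref{sec:min} we record what minimality says about a
counterexample, and in Section \ref{sec:model} we construct the models.
Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Counting Configurations: Basic Estimates}\label{sec:count}

Let $G=\Z/N'\Z$, where $N'$ is odd (and not necessarily prime). We use $\E$
for averages and put $e(\theta)=e^{2\pi i\theta}$. For a function $g$ on
$G$, define
\[
\hat g(r)=\E_{x\in G}\,g(x)e(-rx/N'),\qquad
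T(g)=\E_{n\in G^s}\prod_{1\leq i\leq j\leq s}g(n_i+n_j).
\]
Parseval's identity reads $\sum_{r\in G}|\hat g(r)|^2=\E_{x\in G}|g(x)|^2$.

\begin{lemma}[Generalized von Neumann inequality]\label{lem:gvn}
If $g,g':G\to[0,K]$, then
\[
|T(g)-T(g')|\leq mK^{m-1}\|\hat g-\hat{g'}\|_\infty.
\]
\end{lemma}

\begin{proof}
Put $h=g-g'$. Changing the factors one at a time, we write $T(g)-T(g')$ as
a sum of $m$ averages over $n\in G^s$. In each of them one factor is
$h(n_k+n_l)$ for some $k\leq l$, and the other $m-1$ factors are bounded by
$K$. Fix one such average. With $\mathbf{e}_1,\dots,\mathbf{e}_s$ the
standard basis vectors, set
\[
v=\mathbf{e}_k,\qquad
w=\begin{cases}
\mathbf{e}_l&\text{if }k<l,\\
\mathbf{e}_k-\sum_{i\neq k}\mathbf{e}_i&\text{if }k=l.
\end{cases}
\]
The form $n_k+n_l$ takes the same value $c\in\{1,2\}$ at $v$ and at $w$,
while every other form $n_i+n_j$ vanishes at $v$ or at $w$. Replace $n$ by
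$n+xv+yw$ and average over $x,y\in G$. For fixed $n$, this inner average
has the shape
\[
\E_{x,y\in G}\,h(z+cx+cy)\phi(x)\psi(y)
=\sum_{r\in G}\hat h(r)e(rz/N')\hat\phi(-cr)\hat\psi(-cr),
\]
where $z=n_k+n_l$ and $\|\phi\|_\infty\|\psi\|_\infty\leq K^{m-1}$. Since
$c$ is invertible modulo $N'$, Cauchy--Schwarz and Parseval bound the right
side in absolute value by $K^{m-1}\|\hat h\|_\infty$.
\end{proof}

For a function close to its maximum, we can choose the $n_i$ one at a time.

\begin{lemma}[Greedy counting]\label{lem:greedy}
Suppose that $u:[2M]\to[0,1]$ has mean at least $(2s-1)/(2s+1)$ on every
progression in $[2M]$ of length $M$ and common difference $1$ or $2$. Then
\[
\E_{n\in[M]^s}\prod_{1\leq i\leq j\leq s}u(n_i+n_j)\geq e^{-s-1/2}.
\]
\end{lemma}

\begin{proof}
Put $\eta=2/(2s+1)$, and fix $n_1,\dots,n_{k-1}\in[M]$. As $n_k$ runs over
$[M]$, each of $n_1+n_k,\dots,n_k+n_k$ runs over a progression of the
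stated kind. Therefore
\[
\E_{n_k\in[M]}\prod_{i\leq k}u(n_i+n_k)
\geq 1-\sum_{i\leq k}\E_{n_k\in[M]}\bigl(1-u(n_i+n_k)\bigr)\geq 1-k\eta.
\]
Using this for $k=s,s-1,\dots,1$ gives the lower bound
$\prod_{k=1}^s(1-k\eta)$. By concavity, $\log(1-k\eta)$ is at least the
mean of $\log(1-t)$ over $|t-k\eta|\leq\eta/2$. As $(s+\frac12)\eta=1$, it
follows that
\[
\sum_{k=1}^s\log(1-k\eta)\geq\frac1\eta\int_0^1\log(1-t)\,dt=-s-\frac12.
\qedhere
\]
\end{proof}

\section{A Minimal Counterexample}\label{sec:min}

Suppose from now on that Theorem \ref{thm:main} fails for some $s$, and let
$N\geq 2$ be the least integer for which it fails. Thus there is a set
$A\subset[N]$ of density $\delta\geq 100(\log N)^{-\epsilon}$ with no proper
$s$-configuration. Since $\delta\leq 1$, we have
\begin{equation}\label{large}
\log N\geq 100^{12m}.
\end{equation}
This justifies the crude inequalities, such as $\log N\leq N^{1/5}$, that
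we use below. Let $f=\delta^{-1}1_A$, so that
\[
\sum_{x\in\Z}f(x)=N,\qquad 0\leq f\leq(\log N)^{\epsilon}.
\]
Take $N'=2N+1$. We regard functions on $\Z$ supported in $[N']$ as
functions on $G=\Z/N'\Z$ when applying $T$ or the Fourier transform.
Progressions always lie in $\Z$.

\begin{lemma}[Few configurations]\label{lem:few}
We have $T(f)\leq m^2(\log N)^{1/12}/N'$.
\end{lemma}

\begin{proof}
Suppose that $n\in G^s$ and that each $n_i+n_j$ is congruent to some
$x_{ij}\in A$. Then $x_{ii}+x_{jj}$ and $2x_{ij}$ are congruent modulo $N'$
and lie in $[2N]$, so they are equal. Hence the $x_{ij}$ form an
$s$-configuration in $A$. It is not proper, so two of the forms $n_i+n_j$
agree at $n$. The difference of two distinct forms has a coefficient
$\pm1$ or $\pm2$, and so it vanishes on a proportion $1/N'$ of $G^s$. Thus
$T(1_A)\leq m^2/N'$, and it remains to note that
$\delta^{-m}\leq(\log N)^{1/12}$.
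\end{proof}

\begin{lemma}[Upper bound on progressions]\label{lem:upper}
If $P$ is a progression of length $L$, where $2\leq L\leq N$, then
\[
\E_{x\in P}f(x)\leq\left(\frac{\log N}{\log L}\right)^{\epsilon}.
\]
\end{lemma}

\begin{proof}
This is clear if $L=N$. Otherwise write $P=\{b+qt:t\in[L]\}$. The set
$\{t\in[L]:b+qt\in A\}$ contains no proper $s$-configuration, so by the
minimality of $N$ its density is less than $100(\log L)^{-\epsilon}$. Now
divide by $\delta$.
\end{proof}

Taking complements gives a lower bound on the longest progressions.

\begin{lemma}[Lower bound on progressions]\label{lem:lower}
If $I$ is a progression of common difference $1$ or $2$, then
\[
\sum_{x\in I}f(x)\geq|I\cap[N]|-\frac{3N}{\log N}.
\]
\end{lemma}

\begin{proof}
The set $[N]\setminus I$ is a disjoint union of at most three progressions.
So it is enough to show that $\sum_{x\in P}f(x)\leq L+N/\log N$ for every
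progression $P\subset[N]$ of length $L$. If $L<\sqrt N$, this follows from
$f\leq\log N$. If $L\geq\sqrt N$, then Lemma \ref{lem:upper} and the
inequality $L\log(N/L)\leq N/e$ give
\[
\sum_{x\in P}f(x)\leq L\,\frac{\log N}{\log L}
=L+\frac{L\log(N/L)}{\log L}\leq L+\frac{N}{\log N}.\qedhere
\]
\end{proof}

\section{Obtaining Bounded Models}\label{sec:model}

Recall Dirichlet's theorem: for real numbers $\theta_1,\dots,\theta_d$ and a
positive integer $Q$, there is a positive integer $q\leq Q^d$ such that each
$q\theta_i$ is within $1/Q$ of an integer. Put $M=\lfloor N/2\rfloor$.

\begin{proposition}[A model at each scale]\label{prop:model}
Let $100\leq D\leq\sqrt{\log N}$. There is a function
$g:\Z\to[0,D^\epsilon]$, supported in $[N']$, such that
\begin{enumerate}
\item $\|\hat f-\hat g\|_\infty\leq 3D^{(\epsilon-1)/2}$;
\item $g$ has mean at least $1-9/\log N$ on every progression $I\subset[N]$
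of length $M$ and common difference $1$ or $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d=\lceil D/3\rceil$ and $L=\lceil N^{1/D}\rceil$. The bounds on $D$
imply that $e^D\leq L\leq N^{1.1/D}$ and $2d+1\leq 0.7D$. List the elements
$r_1,r_2,\dots$ of $G$ so that $|\hat f(r_1)|\geq|\hat f(r_2)|\geq\cdots$.
By Dirichlet's theorem there is a positive integer $q\leq L^{2d}$ such that
$qr_i/N'$ is within $L^{-2}$ of an integer for all $i\leq d$. Note that
\[
qL\leq L^{2d+1}\leq N^{0.77}\leq N/\log N.
\]
Define
\[
g(x)=\E_{t\in[L]}f(x-qt).
\]
Then $g$ is supported in $[N']$ and has sum $N$, and $0\leq g\leq D^\epsilon$
by Lemma \ref{lem:upper}.

We have $\hat g(r)=\hat f(r)\omega(r)$, where
$\omega(r)=\E_{t\in[L]}e(-rqt/N')$. For $i\leq d$, the choice of $q$ gives
\begin{equation}\label{omega}
|\omega(r_i)-1|\leq 2\pi/L\leq 1/D\leq 0.01.
\end{equation}
Hence, by Parseval's identity,
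\[
d\,(0.99)^2|\hat f(r_d)|^2\leq\sum_{i\leq d}|\hat g(r_i)|^2
\leq\E_{x\in G}\,g(x)^2\leq\frac{D^\epsilon N}{N'}\leq\frac{D^\epsilon}{2},
\]
and so $|\hat f(r_d)|\leq\frac32D^{(\epsilon-1)/2}$. For $i>d$ we deduce
that
\[
|\hat f(r_i)-\hat g(r_i)|\leq 2|\hat f(r_d)|\leq 3D^{(\epsilon-1)/2}.
\]
For $i\leq d$, the same difference is at most $1/D$, by \eqref{omega} and
the bound $|\hat f|\leq 1$. This proves (1).

For (2), each translate $I-qt$ with $t\in[L]$ has at least $M-qL$ elements
in $[N]$. Lemma \ref{lem:lower} therefore gives
\[
\sum_{x\in I}g(x)=\E_{t\in[L]}\sum_{x\in I-qt}f(x)
\geq M-\frac{4N}{\log N}\geq M\left(1-\frac{9}{\log N}\right).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set
\[
D_j=2^{12j}e^{6(s+1)}\qquad(j\geq 0).
\]
Since $s+1\leq m$, \eqref{large} shows that $100\leq D_0\leq\sqrt{\log N}$.
Let $J$ be the largest index with $D_J\leq\sqrt{\log N}$. For
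$0\leq j\leq J$, let $g_j$ be the model given by Proposition
\ref{prop:model} with $D=D_j$. We estimate $T(g_J)$ in two ways.

\subsection*{The first model has many configurations}
As $D_0^\epsilon=e^{1/s}$, the function $u=e^{-1/s}g_0$ takes values in
$[0,1]$. On each progression considered in Lemma \ref{lem:greedy}, its mean
is at least
\[
e^{-1/s}\left(1-\frac{9}{\log N}\right)
\geq\exp\left(-\frac1s-\frac1{12s^3}\right)\geq\frac{2s-1}{2s+1}.
\]
Here we used \eqref{large}, and then the inequality
$\log\frac{1+x}{1-x}\geq 2x+\frac23x^3$ with $x=1/(2s)$. Keeping only the
terms of $T(g_0)$ with $n\in[M]^s$, and applying Lemma \ref{lem:greedy}, we
obtain
\[
T(g_0)\geq\left(\frac{M}{N'}\right)^sD_0^{1/12}e^{-s-1/2}
=e^{5/2}\left(\frac{e^2M}{N'}\right)^sD_0^{-5/12}.
\]
Now $M\geq(N'-3)/4$ and $e^2/4>1.847$, so $e^2M/N'\geq 1.84$. Also
$1.84^s\geq m$: this holds for $s=2$ and $s=3$, and each further step
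multiplies $m$ by at most $5/3$. Since $e^{5/2}>12$, we conclude that
\begin{equation}\label{start}
T(g_0)\geq 12mD_0^{-5/12}.
\end{equation}

\subsection*{Little is lost along the chain}
Let $0\leq j<J$. Both $g_j$ and $g_{j+1}$ are bounded by $D_{j+1}^\epsilon$,
and Proposition \ref{prop:model}(1) gives
\[
\|\hat g_j-\hat g_{j+1}\|_\infty
\leq 3D_{j+1}^{\epsilon}\bigl(D_j^{-1/2}+D_{j+1}^{-1/2}\bigr)
=\frac{195}{64}D_{j+1}^{\epsilon}D_j^{-1/2}.
\]
We have $D_{j+1}^{m\epsilon}=2D_j^{1/12}$, so Lemma \ref{lem:gvn} yields
\[
|T(g_j)-T(g_{j+1})|\leq\frac{195}{32}\,mD_j^{-5/12}
=\frac{195}{32}\cdot 32^{-j}\,mD_0^{-5/12}.
\]
The sum of these bounds over all $j\geq 0$ is
$\frac{195}{31}mD_0^{-5/12}<7mD_0^{-5/12}$. Together with \eqref{start},
this shows that
\begin{equation}\label{many}
T(g_J)\geq 5mD_0^{-5/12}=5me^{-5(s+1)/2}\geq 5m\cdot 13^{-m}.
\end{equation}

\subsection*{The last model has few configurations}
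Both $f$ and $g_J$ are bounded by $(\log N)^\epsilon$, and
$D_J>2^{-12}\sqrt{\log N}$ by the choice of $J$. By Lemma \ref{lem:gvn} and
Proposition \ref{prop:model}(1),
\[
|T(g_J)-T(f)|\leq 3m(\log N)^{1/12}D_J^{-1/2}\leq 192m(\log N)^{-1/6}.
\]
Lemma \ref{lem:few} and \eqref{large} give $T(f)\leq m(\log N)^{-1/6}$.
Using \eqref{large} once more, we arrive at
\[
T(g_J)\leq 193m(\log N)^{-1/6}\leq 193m\cdot 10^{-4m}.
\]
This contradicts \eqref{many}, and Theorem \ref{thm:main} is proved.\qed

\end{document}
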